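\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\w}{\omega}
\newcommand{\dl}{\dot\lambda}
\newcommand{\Sf}{\operatorname{Sf}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\de}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
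\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\title[The range of the bulk-edge index]{The range of the bulk-edge index for continuous dislocated systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Schr\"odinger operators on the line built from a fixed periodic potential $V$ and a dislocated periodic potential $W$. Under two hypotheses, Drouot proved that the bulk and edge indexes of an odd gap equal an odd winding number. He conjectured that these integers can be prescribed freely in all odd gaps.

We start from a formula for the index that only requires an open gap, and we study its range. Every finite list of odd integers occurs, for a single analytic pair $(V,W)$ that satisfies both hypotheses in all odd gaps. Infinite lists are constrained. If $W$ changes sign finitely many times, the index obeys a universal growth bound along infinitely many odd gaps. If $W$ is analytic, this bound is linear, which is optimal. The conjecture is therefore true for finitely many gaps, and false for all gaps at once in both of these classes.
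\end{abstract}

\maketitle

\section{Introduction}

When a periodic potential is deformed along a loop that keeps a spectral gap open, the states below the gap acquire a Chern number \cite{Th}. If the deformation acts only on one half of the line, the same integer counts the defect states that cross the gap. For a rigid translation, it equals the label of the gap up to sign \cite{Ko,HK,Go1}.

Drouot \cite{Dr} showed that other values appear when one potential slides over a second one that stays fixed. He computed the index in terms of the Dirac point modes of the fixed potential, and he asked which sequences of indexes can arise as the gap varies. This paper addresses that question.

\subsection{The model}
Let $V,W$ be smooth, real-valued and one-periodic. Set $W_t(x)=W(x+t/(2\pi))$ for $t\in\Tt^1=\R/(2\pi\Z)$. Fix $n\ge 1$ and assume that
\begin{equation}\label{eq:open}
\text{the $n$-th gap of $D_x^2+V+W_t$ is open for every $t$.}
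\end{equation}
Two integers are attached to this gap.
\begin{itemize}
\item The first $n$ eigenspaces of $D_x^2+V+W_t$ on $L^2_\xi=\{u\in L^2_{\mathrm{loc}}:u(x+1)=e^{i\xi}u(x)\}$ form a bundle $\EE$ over the torus of parameters $(\xi,t)$. The \emph{bulk index} is its Chern number $c_1(\EE)$.
\item Let $E(t)$ be a continuous periodic energy inside the gap. Let $\chi_++\chi_-=1$, with $\chi_+$ smooth and real, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Let $F$ be symmetric and compact from $H^2(\R)$ to $L^2(\R)$. The \emph{edge index} is the downward spectral flow $\Sf(\PP)$ through $0$ of\footnote{In \cite{Dr}, $E(t)$ is subtracted on both sides. Whenever that family is Fredholm, a linear homotopy shows that it has the same spectral flow as $\PP$.}
\[
\PP(t)\de D_x^2+\chi_-\big(V+W-E(0)\big)+\chi_+\big(V+W_t-E(t)\big)+F .
\]
\end{itemize}

The setting of \cite{Dr} is that of an odd $n$ and of the symmetry
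\begin{equation}\label{eq:sym}
V(x+1/2)=V(x),\qquad W(x+1/2)=-W(x).
\end{equation}
The $n$-th gap of $D_x^2+V$ is then reduced to a point $E_\star$. Let $\phi_n$ solve $(D_x^2+V-E_\star)\phi_n=0$, with $\phi_n(x+1/2)=i^n\phi_n(x)$ and $\int_0^1|\phi_n|^2=1$. Define
\[
\te_n(t)\de\int_0^1W_t(x)\phi_n(x)^2\,dx .
\]
The two hypotheses of \cite{Dr} are:\footnote{There, (H1) is phrased with a continuous energy $E(s,t)$ that avoids the $L^2_\pi$-spectrum and equals $E_\star$ for small $s$. Under (H2) the two versions agree, because the edges of the gap are $E_\star\pm s|\te_n(t)|+O(s^2)$. The function $\vartheta$ of \cite{Dr} is $\te_n$ if $n\equiv1$ and $\overline{\te_n}$ if $n\equiv 3$ modulo $4$. We quote the first arXiv version.}
\begin{itemize}
\item[(H1)] the $n$-th gap of $D_x^2+V+sW_t$ is open for all $s\in(0,1]$ and all $t$;
\item[(H2)] $\te_n$ does not vanish.
\end{itemize}
Under these hypotheses, \cite[Theorems 1 and 2]{Dr} state that
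\begin{equation}\label{eq:Dr}
\Sf(\PP)=c_1(\EE)=\deg\te_n ,
\end{equation}
and this integer is odd.

\subsection{An index formula without (H1) and (H2)}
In \S\ref{sec:2} we attach to each periodic potential $q$ a complex number $\zeta_n(q)$. It is read off the monodromy matrix, and it vanishes exactly when the $n$-th gap is closed. Under \eqref{eq:open}, we set
\[
\Ind_n(V,W)\de\deg\big(t\mapsto\zeta_n(V+W_t)\big).
\]

\begin{theorem}\label{thm:1}
If \eqref{eq:open} holds, then $\Sf(\PP)=c_1(\EE)=\Ind_n(V,W)$. If \eqref{eq:sym} also holds, then $\Ind_n(V,W)\equiv n$ modulo $2$.
\end{theorem}

In particular, under \eqref{eq:sym}, an odd gap that satisfies \eqref{eq:open} always carries a defect state for some $t$. Theorem \ref{thm:1} also gives the correction to \eqref{eq:Dr} when (H1) fails. Suppose that \eqref{eq:open} and (H2) hold, and that $(s,t)\mapsto\zeta_n(V+sW_t)$ has finitely many zeros in $(0,1)\times\Tt^1$. Applying \eqref{eq:Dr} to $(V,sW)$ for small $s$, we see that $\Ind_n(V,W)-\deg\te_n$ is the sum of the local degrees of these zeros. This difference can be non-zero, see Remark \ref{rmk:1}.

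The equality of bulk and edge indexes for general loops is essentially known, see \S\ref{sec:1.6}. We need the above form because $\zeta_n$ stays analytic when the gap closes. Our main results are the next three theorems.

\subsection{The range of the index}
Let $m_1,m_3,m_5,\dots$ be odd integers. We say that $(V,W)$ \emph{realizes} this sequence if \eqref{eq:sym} holds and, for every odd $n$, (H1) and (H2) hold with $\Ind_n(V,W)=m_n$.

We read \cite[Conjecture 1]{Dr} as the statement that every such sequence is realized by some pair. Its wording also allows the pair to depend on $n$. That weaker statement is a special case of:

\begin{theorem}\label{thm:2}
Let $N$ be odd and let $m_1,m_3,\dots,m_N$ be arbitrary odd integers. Set $m_n=-n$ for odd $n>N$. Then $(m_n)$ is realized by a pair of real-analytic potentials, which can be taken arbitrarily small.
\end{theorem}

Thus no relation ties the indexes of finitely many odd gaps. The situation is different for infinitely many gaps.

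Let $\kappa\in(\min W,\max W)$ be a regular value of $W$. The \emph{wells} at level $\kappa$ are the finitely many components $I\subset\R/\Z$ of $\{W<\kappa\}$. Their \emph{actions} are the numbers $\int_I\sqrt{\kappa-W}$. We say that $W$ has an \emph{unpaired well} if, at some regular level, some action occurs an odd number of times.

\begin{theorem}\label{thm:3}
Let $V,W$ be smooth, real-valued and one-periodic, with $W$ non-constant. There exist $C>0$ and an infinite set $\NN$ of positive integers with the following property. If $n\in\NN$ and the $n$-th gap of $D_x^2+V+sW_t$ is open for all $(s,t)\in[1/2,1]\times\Tt^1$, then
\[
|\Ind_n(V,W)|\le\exp\exp\exp(Cn).
\]
If $W$ has an unpaired well, then $\NN$ can be chosen to consist of odd integers. This is the case whenever $W(x+1/2)=-W(x)$ and $W$ changes sign finitely many times per period.
\end{theorem}

For analytic $W$, the bound becomes linear and does not use (H1).

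\begin{theorem}\label{thm:4}
Assume that \eqref{eq:sym} holds, that $W$ is real-analytic, and that \textup{(H2)} holds for all odd $n$. Then
\[
\liminf_{n\to\infty,\ n\text{ odd}}\frac{|\deg\te_n|}{n}<\infty .
\]
\end{theorem}

Linear growth does occur, by Theorem \ref{thm:2}. Together with \eqref{eq:Dr}, Theorems \ref{thm:3} and \ref{thm:4} give:

\begin{cor}\label{cor:1}
If $|m_n|/n\to\infty$, then $(m_n)$ is not realized by any pair with $W$ analytic. If $|m_n|\ge\exp\exp\exp(n^2)$ for large $n$, then $(m_n)$ is not realized by any pair where $W$ changes sign finitely many times, or more generally has an unpaired well.
\end{cor}

The second class contains every $W$ whose zeros have finite order, hence an open dense set of smooth potentials. Corollary \ref{cor:1} does not cover all smooth $W$, see \S\ref{sec:1.7}.

\subsection{Proof of Theorem \ref{thm:2}}
For small potentials, the $n$-th Fourier coefficient of $W$ forces the index $-n$ unless it is very small. We set it to zero for $n\le N$. These gaps then open at second order, through pairs of high frequencies of $V$ and $W$ whose sum is $n$. Distant frequencies let us treat the gaps independently. Although only high frequencies in $t$ are available, any winding number can be produced, because there are loops of degree zero and mean zero.

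\subsection{Proof of Theorem \ref{thm:3}}
The hypothesis concerns couplings $s\le1$, but the obstruction comes from $s$ of order $n^2$.
\begin{itemize}
\item At such couplings, $V$ is negligible. A semiclassical formula for the discriminant provides gaps that are open for all $t$, with $|\zeta_n|\ge2$. An unpaired well makes some of them odd.
\item Under \eqref{eq:sym}, if $W$ changes sign finitely many times, then it has an odd number of deep wells just above level $0$. They cannot all be paired.
\item Analytic continuation in $s$ carries the lower bound on $\zeta_n$ back to $[1/2,1]$. This limits how fast $\zeta_n$ can wind.
\end{itemize}

\subsection{Comparison with earlier work}\label{sec:1.6}
The model originates in the work of Fefferman, Lee-Thorp and Weinstein \cite{FLW}. The examples of \cite[\S3]{Dr} treat one gap at a time, and reach each odd value except $+n$. We know of no earlier result that prescribes the indexes of several gaps in this model, or that rules out a sequence of odd integers.

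Graf--Ortelli \cite{GO} and Br\"aunlich--Graf--Ortelli \cite{BGO} identified the Chern number of a general gapped loop with the winding of a reflection coefficient. Gontier identified the spectral flow with a Maslov index, first for translations \cite{Go1} and then for general families \cite{Go2}. The first assertion of Theorem \ref{thm:1} is a variant of these results, and \S\ref{sec:3.1} follows Gontier's approach.

In \S\ref{sec:4} we use the weighted Lyapunov--Schmidt reduction of Kappeler--Mityagin \cite{KM} and P\"oschel \cite{Po}. Fast loops of mean zero are a familiar device in convex integration. That a dominant sliding potential restores the index of a rigid translation is well known in physics, see for instance \cite{Lo}.

\subsection{Further perspectives}\label{sec:1.7}
We leave the following points open.
\begin{itemize}
\item We do not disprove the conjecture for all smooth $W$. A pair that realizes the second sequence of Corollary \ref{cor:1} would need $W$ to change sign infinitely often, with all its wells paired at every regular level. For such $W$, our proof only bounds the indexes of even gaps.
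\item We do not know whether every bounded sequence is realized.
\item We do not expect the triple exponential to be optimal.
\end{itemize}

\subsection*{Notations}
We write $D_x=-i\p_x$ and $\lr{f,g}=\int_0^1\overline fg$. The winding number of a loop $f:\Tt^1\to\C\setminus\{0\}$ is $\deg f$. The Chern number is normalized as in \cite{Dr}:
\[
c_1(\EE)=\frac1{2\pi i}\int_{[0,2\pi]^2}\Tr\big(\Pi[\p_\xi\Pi,\p_t\Pi]\big)\,d\xi dt,
\]
where $e^{i\xi x}\Pi(\xi,t)e^{-i\xi x}$ is the orthogonal projector onto $\EE_{\xi,t}$. The constant $C$ may change from line to line and never depends on $n$.

\section{Floquet theory and the function $\zeta_n$}\label{sec:2}

Let $q\in L^2(\R/\Z)$ be real-valued. Let $y_1,y_2$ solve $-y''+qy=Ey$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. The monodromy matrix and the discriminant are
\[
M(q,E)=\begin{bmatrix}y_1&y_2\\y_1'&y_2'\end{bmatrix}_{x=1},\qquad\Delta(q,E)=\Tr M(q,E).
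\]
We denote the closure of the $n$-th gap by $[\lambda_n^-,\lambda_n^+]$. The following facts are classical \cite{Ea,MW,KP}.
\begin{itemize}
\item[(F1)] $\Delta(q,\cdot)$ is entire of order $1/2$. Its zeros are real, with one in each band. Outside the spectrum and above its bottom, the sign of $\Delta$ is $(-1)^n$ in the $n$-th gap.
\item[(F2)] $\p_E\Delta$ has exactly one zero $\dl_n(q)$ in $[\lambda_n^-,\lambda_n^+]$. It depends continuously on $q$, and $|\Delta|$ is maximal there on this interval.
\item[(F3)] The gap is closed if and only if $M(q,\dl_n)=(-1)^n\Id$. If it is open, then $|\Delta(q,\dl_n)|>2$.
\item[(F4)] $|\lambda_n^\pm-\pi^2n^2|\le|q|_\infty$, and the spectrum lies above $-|q|_\infty$.
\item[(F5)] For $E\in(\lambda_n^-,\lambda_n^+)$, the real solution that decays at $+\infty$ has exactly $n$ zeros in $[0,1)$.
\end{itemize}

We define
\[
\zeta_n(q)\de\big(y_1-y_2'\big)+i\big(y_2+y_1'\big),\qquad\text{evaluated at }x=1,\ E=\dl_n(q).
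\]
Since $\det M=1$,
\begin{equation}\label{eq:mod}
|\zeta_n(q)|^2=\Delta(q,\dl_n)^2-4+(y_2-y_1')^2 .
\end{equation}
By (F3), $\zeta_n(q)=0$ if and only if the $n$-th gap is closed.

\section{Proof of Theorem \ref{thm:1}}

\subsection{The edge index}\label{sec:3.1}
1. The spectral flow is invariant under homotopies of selfadjoint Fredholm loops. We may therefore take $F=0$, replace $\chi_\pm$ by the indicator functions of the half-lines, and choose $E(t)=\dl_n(V+W_t)$.

For small real $\lambda$, let $u_\pm$ be the real solutions of $(\PP(t)-\lambda)u=0$ that decay at $\pm\infty$. Let $\alpha_\pm(t,\lambda)$ be continuous determinations of $\arg(u_\pm'(0)+iu_\pm(0))$. We can take $\alpha_-$ independent of $t$. The identity $(u'\p_\lambda u-u\p_\lambda u')'=u^2$ gives $\p_\lambda\alpha_->0$ and $\p_\lambda\alpha_+<0$.

Hence $\Theta=(\alpha_--\alpha_+)/\pi$ is strictly increasing in $\lambda$. The eigenvalues of $\PP(t)$ near $0$ are simple, and they are the solutions of $\Theta(t,\lambda)\in\Z$. One of them crosses $0$ downwards each time $\Theta(t,0)$ crosses an integer upwards. Thus
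\begin{equation}\label{eq:sf}
\Sf(\PP)=\Theta(2\pi,0)-\Theta(0,0)=-\frac{\alpha_+(2\pi,0)-\alpha_+(0,0)}{\pi}.
\end{equation}

2. Identify the Cauchy data $(u,u')$ with $z=u'+iu$. The matrix $M(V+W_t,E(t))$ acts by $z\mapsto az+b\overline z$, where
\[
2\Re a=\Delta,\qquad 2b=-\overline{\zeta_n(V+W_t)} .
\]
The vector $e^{i\alpha_+(t,0)}$ is an eigenvector, with a real eigenvalue $\mu$ such that $|\mu|<1$. Hence $b=(\mu-a)e^{2i\alpha_+}$. The real part of $\mu-a$ is $(\mu-\mu^{-1})/2$, which never vanishes, so $\mu-a$ has degree zero. We conclude that
\begin{equation}\label{eq:alpha}
\deg\zeta_n(V+W_t)=-\deg b=-\frac{\alpha_+(2\pi,0)-\alpha_+(0,0)}{\pi}=\Sf(\PP).
\end{equation}

3. Let $\alpha(t,x)$ be a continuous determination on $\R^2$ of $\arg(u'(x)+iu(x))$, where $u$ is the decaying solution for $V+W_t$ at energy $E(t)$. By (F5), $\alpha(t,x+1)=\alpha(t,x)+n\pi$.

Under \eqref{eq:sym}, $V+W_{t+\pi}$ is the translate of $V+W_t$ by $1/2$. So there is a constant $k\in\Z$ such that $\alpha(t+\pi,x)=\alpha(t,x+1/2)+k\pi$. Using this twice gives $\alpha(2\pi,0)-\alpha(0,0)=(n+2k)\pi$. By \eqref{eq:alpha}, $\Ind_n(V,W)\equiv n$ modulo $2$.

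\subsection{The bulk index}
1. Adding a constant to the potential changes neither $\EE$ nor $\zeta_n$. Let $\OO$ be the set of real $q\in L^2(\R/\Z)$ with mean zero and open $n$-th gap.

We use Birkhoff coordinates \cite[Chapter III]{KP}. They give a homeomorphism from the real mean-zero potentials in $L^2(\R/\Z)$ onto the Hilbert space of sequences $(z_j)_{j\ge1}\subset\C$ with $\sum j|z_j|^2<\infty$. The $j$-th gap is closed if and only if $z_j=0$. Therefore $H_1(\OO)\simeq\Z$.

The first $n$ eigenspaces form a continuous bundle over $\Tt^1\times\OO$. So the Chern number of a loop in $\OO$ defines a homomorphism $H_1(\OO)\to\Z$, and so does the degree of $\zeta_n$. It suffices to find one loop on which both take the same non-zero value.

2. Take $V=0$ and a smooth $W\in\OO$. Then $\alpha(t,0)=\alpha(0,t/(2\pi))$ up to a constant, so \eqref{eq:alpha} and (F5) give
\begin{equation}\label{eq:transl}
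\Ind_n(0,W)=-n .
\end{equation}
On the other hand, $\p_t\Pi=\frac{i}{2\pi}[D_x,\Pi]$. Since $\Pi(\p_\xi\Pi)\Pi=0$ and $\Pi\,\p_\xi\Pi+(\p_\xi\Pi)\Pi=\p_\xi\Pi$,
\[
\Tr\big(\Pi[\p_\xi\Pi,\p_t\Pi]\big)=\frac{i}{2\pi}\,\p_\xi\Tr(D_x\Pi).
\]
Now $\Tr(D_x\Pi)+n\xi=\Tr(D_xe^{i\xi x}\Pi e^{-i\xi x})$ is $2\pi$-periodic in $\xi$. Integrating gives $c_1(\EE)=-n$. This completes the proof of Theorem \ref{thm:1}.

\section{Prescribing finitely many indexes}\label{sec:4}

We prove Theorem \ref{thm:2}. Fix $\gamma>0$ so small that the weight $\rho(k)=\gamma e^{-|k|}(1+k^2)^{-1}$ satisfies
\[
\sum_{k\in\Z}\rho(k)\le1,\qquad\sum_{j\in\Z}\rho(j)\rho(k-j)\le\rho(k).
\]
We look for potentials of the form
\begin{equation}\label{eq:VW}
V(x)=\epsi\sum_{k\ne0\text{ even}}v_ke^{2i\pi kx},\qquad W(x)=\epsi\sum_{j\text{ odd}}w_je^{2i\pi jx},
\end{equation}
where $0<\epsi\le1/2$ and the sequences $v,w$ are real, even and bounded in modulus by $\rho$. These potentials are analytic and satisfy \eqref{eq:sym}. For odd $n\ge1$, set
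\[
g_n(t)\de\frac1{2\pi^2}\sum_{j\ne n\text{ odd}}\frac{w_jv_{n-j}}{j(n-j)}\,e^{ijt}.
\]
Note that $|g_n|\le\rho(n)$.

\subsection{A criterion that is uniform in $n$}

\begin{lem}\label{lem:crit}
Let $n$ be odd and $G_n(t)=\epsi w_ne^{int}+\epsi^2g_n(t)$. If $|G_n(t)|>4\epsi^3\rho(n)$ for all $t$, then \textup{(H1)} and \textup{(H2)} hold in the $n$-th gap and $\Ind_n(V,W)=-\deg G_n$.
\end{lem}

\begin{proof}
1. Let $s\in[0,1]$, $q=V+sW_t$ and $|E-\pi^2n^2|\le\epsi$. The Fourier coefficients of $q$ are $q_k=\epsi v_k$ for even $k$ and $q_k=\epsi sw_ke^{ikt}$ for odd $k$. In particular $|q|_\infty\le\epsi$.

The functions $e_j=e^{i\pi jx}$, $j$ odd, form an orthonormal basis of $L^2_\pi$. Define
\[
Re_{\pm n}=0,\qquad Re_j=(E-\pi^2j^2)^{-1}e_j\quad(|j|\ne n).
\]
Then $\|R\|\le1$. Let $P$ be the orthogonal projector onto the span of $e_n,e_{-n}$. A function $u\in L^2_\pi$ solves $(D_x^2+q-E)u=0$ if and only if
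\begin{equation}\label{eq:LS}
u=(1-Rq)^{-1}Pu,\qquad Pq(1-Rq)^{-1}Pu=(E-\pi^2n^2)Pu .
\end{equation}
If the $n$-th gap of $q$ is closed, then by (F4) there is a double eigenvalue $E$ in the above range. In that case $Pu$ is arbitrary in \eqref{eq:LS}, and the quantity
\[
b(s,t,E)\de\lr{e_n,q(1-Rq)^{-1}e_{-n}}
\]
must vanish.

2. Set $r(0)=r(n)=0$ and $r(k)=\big(E-\pi^2n^2+4\pi^2k(n-k)\big)^{-1}$ otherwise. The Neumann series reads
\[
b=\sum_{p\ge1}\ \sum_{k_1+\dots+k_p=n}q_{k_1}\cdots q_{k_p}\ r(k_1)\,r(k_1+k_2)\cdots r(k_1+\dots+k_{p-1}).
\]
Since $n$ is odd, each term contains an odd $k_i$, hence a factor $s$. So $b/s$ extends continuously to $s=0$, and its $p$-th term is bounded by $\epsi^p\rho(n)$.

The first term of $b/s$ is $\epsi w_ne^{int}$. For $k\ne0,n$, $r(k)=r(n-k)$ differs from $(4\pi^2k(n-k))^{-1}$ by at most $\epsi$. So the second term differs from $\epsi^2g_n(t)$ by at most $2\epsi^3\rho(n)$. The other terms add up to at most $2\epsi^3\rho(n)$. Therefore
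\begin{equation}\label{eq:b}
\big|b(s,t,E)/s-G_n(t)\big|\le4\epsi^3\rho(n)<|G_n(t)| .
\end{equation}
Hence $b\ne0$ for $s\in(0,1]$, which proves (H1).

3. Take $s=0$ and $E=E_\star$. By \eqref{eq:LS}, $\phi=(1-RV)^{-1}e_n$ is an eigenfunction, and $\overline\phi=(1-RV)^{-1}e_{-n}$. Both $R$ and $V$ commute with the translation by $1/2$. So $\phi(x+1/2)=i^n\phi(x)$, and $\phi$ is a multiple of $\phi_n$. Moreover
\[
\p_sb(0,t,E_\star)=\lr{e_n,(1-VR)^{-1}W_t(1-RV)^{-1}e_{-n}}=\lr{\phi,W_t\overline\phi}.
\]
This is a non-zero constant times $\overline{\te_n(t)}$. By \eqref{eq:b} at $s=0$, (H2) holds and $\deg\te_n=-\deg G_n$. We conclude with \eqref{eq:Dr} and Theorem \ref{thm:1}.
\end{proof}

\subsection{Choice of the coefficients}
1. Let $\tau_0$ be the positive root of $1-z^3-z^4$. It is simple. It is also the only root in the disk $|z|\le\tau_0$, because $|z^3+z^4|<1$ at all other points of this disk. For $\tau$ slightly larger than $\tau_0$, the function
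\[
h(z)=(\tau z)^{-1}-(\tau z)^2-(\tau z)^3=\sum_{\ell\in L}h_\ell z^\ell,\qquad L=\{-1,2,3\},
\]
has one simple pole and one simple zero in the unit disk, and no zero on the unit circle. So $h$ has degree $0$ on that circle.

2. Fix an even integer $K>4(N+\max_{n\le N}|m_n|)$. For odd $n\le N$ and $\ell\in L$, set
\[
j_{n,\ell}=-m_n+\ell\,4^nK,\qquad k_{n,\ell}=n-j_{n,\ell}.
\]
The first integer is odd and the second is even. Both $j_{n,\ell}$ and $-k_{n,\ell}$ lie within $K/4$ of $\ell\,4^nK$, and the integers $|\ell|4^n$ are pairwise distinct. This has two consequences.
\begin{itemize}
\item The $|j_{n,\ell}|$ are pairwise distinct and larger than $N$. The same holds for the $|k_{n,\ell}|$.
\item A sum $\pm j_{n,\ell}\pm k_{n',\ell'}$ lies in $[1,N]$ only if $(n',\ell')=(n,\ell)$ and both signs are $+$. It then equals $n$.
\end{itemize}
For $j=j_{n,\ell}$ and $k=k_{n,\ell}$, define
\[
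v_{\pm k}=\delta,\qquad w_{\pm j}=2\pi^2\delta\,jk\,h_\ell .
\]
Here $\delta>0$ is so small that these finitely many coefficients are bounded by $\rho$. Set all other $v_k$ to $0$. Set $w_j=0$ for $|j|\le N$, and $w_j=\eta\rho(j)$ for the remaining odd $j$, with $\eta\in(0,1)$.

3. For odd $n\le N$, the two properties above give
\[
g_n(t)=\delta^2e^{-im_nt}\,h\big(e^{i4^nKt}\big)+O(\eta).
\]
We fix $\eta$ so small that these $g_n$ do not vanish and have degree $-m_n$. Since $w_n=0$, we have $G_n=\epsi^2g_n$. For small $\epsi$, Lemma \ref{lem:crit} applies and gives $\Ind_n(V,W)=m_n$.

For odd $n>N$, we have $|w_n|\ge c\rho(n)$ with $c>0$ independent of $n$, while $|g_n|\le\rho(n)$. For $\epsi$ small, independently of $n$, Lemma \ref{lem:crit} applies and $\deg G_n=n$. This proves Theorem \ref{thm:2}.

\section{Open gaps at strong coupling}\label{sec:5}

\subsection{Unpaired wells}

\begin{lem}\label{lem:odd}
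If $W\not\equiv0$, $W(x+1/2)=-W(x)$ and $W$ changes sign finitely many times per period, then $W$ has an unpaired well.
\end{lem}

\begin{proof}
Divide $\R/\Z$ into $2p$ arcs on which $W$ is alternately $\ge0$ and $\le0$, and not identically zero. Pick $x_0$ with $W(x_0)>0$. Since $W(x_0+1/2)<0$, the number of sign changes in $[x_0,x_0+1/2]$ is odd. It equals the number of sign changes in $[x_0+1/2,x_0+1]$. So $p$ is odd.

Let $c>0$ be the smallest integral of $\sqrt{-W}$ over one of the $p$ negative arcs. By Sard's theorem, there is a regular value $\kappa\in(0,c^2)$ that is smaller than the maximum of $W$ on each positive arc. The negative arcs then lie in $p$ distinct wells, whose actions are at least $c$. On any other well, $0\le W<\kappa$, so its action is at most $\sqrt\kappa<c$. The number of actions in $[c,\infty)$ is therefore odd, and one of them has odd multiplicity.
\end{proof}

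\subsection{The discriminant}
Fix a regular value $\kappa\in(\min W,\max W)$. Let $S_1,\dots,S_k$ be the actions of the wells, and set
\[
B=\int_0^1\sqrt{(W-\kappa)_+}\,dx>0,\qquad Q(\w)=\prod_{i=1}^k2\cos(\w S_i).
\]
The next lemma is a form of the classical connection formulas. We prove it in Appendix \ref{app}.

\begin{lem}\label{lem:wkb}
Let $K>0$. As $\w\to+\infty$, uniformly over continuous real one-periodic $g$ with $|g|_\infty\le K$,
\[
\Delta\big(g+\w^2W,\ \kappa\w^2\big)=e^{B\w}\big(Q(\w)+o(1)\big).
\]
\end{lem}

\begin{lem}\label{lem:strong}
Let $W$ be non-constant and $K>0$. There exist $C>0$, an infinite set $\NN$ of positive integers, and couplings $s_n\in[1,Cn^2]$, such that
\[
n\in\NN,\quad|V|_\infty\le K,\quad t\in\Tt^1\quad\Rightarrow\quad|\zeta_n(V+s_nW_t)|\ge2 .
\]
If $W$ has an unpaired well, then $\NN$ can be chosen to consist of odd integers.
\end{lem}

\begin{proof}
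1. In general, take any regular level and set $\w_0=0$, so that $Q(\w_0)>0$.

If $W$ has an unpaired well, take the corresponding level instead. Let $S$ be the largest action with odd multiplicity, and let $\w_0$ be slightly larger than $\pi/(2S)$. Then $\cos(\w_0S)<0$. The cosines of the other actions with odd multiplicity are positive, and no factor of $Q(\w_0)$ vanishes. So $Q(\w_0)<0$.

In both cases, Dirichlet's simultaneous approximation theorem provides $\w_j\to+\infty$ with $Q(\w_j)\to Q(\w_0)$.

2. The potential $V+\w^2W_t$ is a translate of $V_{-t}+\w^2W$, and translations preserve $\Delta$. By Lemma \ref{lem:wkb}, for large $j$ and for all $V,t$ as in the statement,
\[
\big|\Delta(V+\w_j^2W_t,\ \kappa\w_j^2)\big|\ge3,
\]
and this discriminant has the sign of $Q(\w_0)$.

There is a fixed interval on which $W-\kappa$ is bounded above by a negative constant. By Sturm's comparison theorem, every real solution at energy $\kappa\w_j^2$ has at least $c\w_j$ zeros per period, for some $c>0$. So $\kappa\w_j^2$ lies above the bottom of the spectrum, inside an open gap. By continuity, the label $n$ of this gap does not depend on $(V,t)$. By (F5), $n\ge c\w_j$. By (F1), $n$ is odd when $Q(\w_0)<0$.

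Let $\NN$ be the set of these labels, and let $s_n=\w_j^2$ for one corresponding $j$. By (F2), $|\Delta|\ge3$ at $\dl_n$. Then \eqref{eq:mod} gives $|\zeta_n|\ge\sqrt5$.
\end{proof}

\begin{rmk}\label{rmk:1}
Hypothesis (H1) cannot be removed from \eqref{eq:Dr}. Take $W=\cos(2\pi x)$, $K=1$ and an odd $n\in\NN$ with $n\ge3$. Deforming $V$ to $0$ and using \eqref{eq:transl} gives $\Ind_n(V,s_nW)=-n$ whenever $|V|_\infty\le1$.

Now let $V$ be a small non-zero multiple of $\cos(2\pi(n-1)x)$. Apply Lemma \ref{lem:crit} to $V$ and a small multiple of $W$. Here $G_n$ is a multiple of $e^{it}$, so (H2) holds and $\deg\te_n=-1$. Since $\te_n$ is linear in $W$, the same is true for the pair $(V,s_nW)$.
\end{rmk}

\section{Bounds on the index}

\subsection{Analytic continuation in the coupling}
Fix $V$ and a non-constant $W$. Let $\NN$ and $s_n$ be given by Lemma \ref{lem:strong}, with $K\geq|V|_\infty$. For $n\in\NN$, write
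\[
\zeta(s,t)=\zeta_n(V+sW_t).
\]

\begin{lem}\label{lem:hol}
There exists $C>0$ such that the following holds for $n\in\NN$ and $t\in\Tt^1$, with $A=e^{Cn}$. The functions $\Re\zeta(\cdot,t)$ and $\Im\zeta(\cdot,t)$ extend holomorphically from $[0,s_n]$ to
\[
\{s\in\C:\dist(s,[0,s_n])<1/A\},
\]
where they are bounded by $A$. Moreover, $|\p_t\zeta(s,t)|\le A$ for $s\in[0,1]$.
\end{lem}

\begin{proof}
1. By (F4), for $s\in[0,s_n]$ both $\dl_n(V+sW_t)$ and the first band lie in an interval $[-C_1n^2,C_1n^2]$. We may assume that $s_n\le C_1n^2$.

For complex $|s|,|E|\le C_1n^2+2$, Gronwall's inequality bounds $M(V+sW_t,E)$ and its first $t$-derivative by $e^{Cn}$. By Cauchy's estimates, the same holds for their derivatives of order at most $3$ in $(s,E)$, when $|s|,|E|\le C_1n^2+1$.

2. Let $s\in[0,s_n]$, and let $z_1<z_2<\cdots$ be the zeros of $\Delta$ in $E$. By (F1) and Hadamard's theorem, $\p_E\Delta/\Delta=\sum_j(E-z_j)^{-1}$. We differentiate this identity at $E=\dl_n$, where $\p_E\Delta=0$ and $|\Delta|\ge2$. This gives
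\[
|\p_E^2\Delta|=|\Delta|\sum_j\frac1{(\dl_n-z_j)^2}\ge\frac2{(\dl_n-z_1)^2}\ge\frac1{Cn^4}.
\]
Choose $A_0=e^{Cn}\ge4$ larger than the bounds of Step 1, and such that $|\p_E^2\Delta|\ge A_0^{-1}$ at $\dl_n$.

3. Fix $s_0\in[0,s_n]$ and set $E_0=\dl_n(V+s_0W_t)$. If $|s-s_0|<A_0^{-6}$ and $|E-E_0|=A_0^{-3}$, then
\[
\big|\p_E\Delta(s,E)-\p_E^2\Delta(s_0,E_0)(E-E_0)\big|\le2A_0^{-5}<A_0^{-4}\le\big|\p_E^2\Delta(s_0,E_0)(E-E_0)\big| .
\]
By Rouch\'e's theorem, $\p_E\Delta(s,\cdot)$ has a single zero inside this circle and none on it. This zero is holomorphic in $s$. For real $s$, it equals $\dl_n(V+sW_t)$ by continuity.

These local extensions of $\dl_n$ agree on the real axis, hence on overlaps. Substituting them in $y_1-y_2'$ and $y_2+y_1'$ gives the required extensions. Finally, $\p_t\dl_n=-\p_t\p_E\Delta/\p_E^2\Delta$ is bounded by $A_0^2$, which bounds $\p_t\zeta$. The lemma holds with $A=A_0^6$.
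\end{proof}

\begin{lem}\label{lem:prop}
There is an absolute constant $C_0$ with the following property. Let $S\ge1$ and $A\ge3$. Let $f$ be holomorphic on $\{s:\dist(s,[0,S])<1/A\}$, with $|f|\le A$ and $|f(S)|\ge1$. Set $\Lambda=e^{C_0SA}$. Then $\max_{[1/2,1]}|f|\ge e^{-\Lambda}$, and $f$ has at most $\Lambda$ zeros in $[1/2,1]$.
\end{lem}

\begin{proof}
The two-constants theorem in a slit disk \cite[\S4.3]{Ra} gives an absolute $\beta\in(0,1)$ with the following property. If $h$ is holomorphic and bounded by $1$ in the unit disk, then
\[
\max_{|z|\le1/2}|h|\le\Big(\max_{[-1/4,1/4]}|h|\Big)^\beta .
\]
Set $r=1/A$. For $x\in[0,S]$, let
\[
J_x=[x-r/4,x+r/4],\qquad\mu(x)=-\log\max_{J_x}|f/A| .
\]
If $x,x'\in[0,S]$ and $|x-x'|\le r/4$, the above inequality in the disk of center $x$ and radius $r$ gives $\mu(x')\ge\beta\mu(x)$. Since $\mu(S)\le\log A$, we obtain
\[
\mu(x)\le\mu_0\de\beta^{-4SA-1}\log A,\qquad x\in[0,S].
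\]
Taking $x=3/4$ proves the first claim.

Each $J_x$ contains a point $x_1$ with $|f(x_1)|\ge Ae^{-\mu_0}$. We apply Jensen's formula in the disk of center $x_1$ and radius $3r/4$. It shows that $f$ has at most $\mu_0/\log(3/2)$ zeros within $r/2$ of $x_1$, hence in $J_x$. At most $2A$ intervals $J_x$ are needed to cover $[1/2,1]$, which proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
The statements on the parity of $\NN$ follow from Lemmas \ref{lem:odd} and \ref{lem:strong}. Let $n\in\NN$, and assume that $\zeta$ does not vanish on $[1/2,1]\times\Tt^1$.

1. Fix $t$. Since $|\zeta(s_n,t)|\ge2$, one of $\Re\zeta(\cdot,t)$ and $\Im\zeta(\cdot,t)$ has modulus at least $1$ at $s_n$. We apply Lemma \ref{lem:prop} to this function, with $S=s_n$ and $A$ given by Lemma \ref{lem:hol}. Then $\Lambda\le\exp\exp(Cn)$, and we obtain two facts.
\begin{itemize}
\item[(i)] There is $\sigma(t)\in[1/2,1]$ with $|\zeta(\sigma(t),t)|\ge e^{-\Lambda}$.
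\item[(ii)] Between any two points of $[1/2,1]$, a continuous argument of $\zeta(\cdot,t)$ changes by at most $\pi(\Lambda+1)$.
\end{itemize}
For (ii), note that between consecutive zeros of the chosen function, $\zeta(\cdot,t)$ stays in a half-plane.

2. Let $J=\lceil4\pi Ae^\Lambda\rceil$ and $t_j=2\pi j/J$. Consider the loop made of the segments $\{\sigma(t_j)\}\times[t_j,t_{j+1}]$, joined by segments in the $s$-direction. It is homotopic to $\{1\}\times\Tt^1$ in $[1/2,1]\times\Tt^1$. So $\zeta$ has degree $\Ind_n(V,W)$ along it.

On a segment in the $t$-direction, $\zeta$ moves by at most $2\pi A/J\le e^{-\Lambda}/2$. By (i), its argument changes by at most $\pi/2$. The other segments are controlled by (ii). Therefore
\[
2\pi|\Ind_n(V,W)|\le J\pi(\Lambda+3/2)\le\exp\exp\exp(Cn).
\]
This completes the proof.

\subsection{Proof of Theorem \ref{thm:4}}
1. Write $W=\sum_{j\text{ odd}}w_je^{2i\pi jx}$. Then
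\[
\te_n(t)=\sum_{j\text{ odd}}w_jc_{n,j}e^{ijt},\qquad c_{n,j}=\int_0^1\phi_n^2\,e^{2i\pi jx}dx,\qquad|c_{n,j}|\le1 .
\]
If $W$ is a trigonometric polynomial of degree $d$, then $|\deg\te_n|\le d$ and we are done. We now assume that it is not.

The function $\phi_n$ lies in the closed span of the $e^{i\pi jx}$ with $j\equiv n$ modulo $4$. For such $j\ne n$ and large $n$, (F4) gives $|E_\star-\pi^2j^2|\ge n$. Hence, up to a phase, $\phi_n=e^{i\pi nx}+O(1/n)$ in $L^2(0,1)$. So for large $n$ we have $|c_{n,-n}|\ge1/2$, and
\begin{equation}\label{eq:max}
\max_t|\te_n(t)|\ge|w_n|/2 .
\end{equation}

2. We claim that there are $\sigma_0,C>0$ such that, for infinitely many odd $n$, some $\sigma\ge\sigma_0$ satisfies
\begin{equation}\label{eq:central}
H(\sigma)\de\sum_j|w_j|e^{\sigma|j|}\le|w_n|e^{C\sigma n}.
\end{equation}
If $\limsup|w_n|^{1/n}>0$, take $\sigma=\sigma_0$ with $H(\sigma_0)<\infty$.

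Otherwise $W$ is entire. For $\sigma\ge1$, let $n>0$ maximize $|w_n|e^{2\sigma n}$. Then
\[
H(\sigma)\le|w_n|e^{2\sigma n}\sum_{j\text{ odd}}e^{-|j|}\le|w_n|e^{2\sigma n}.
\]
Since $W$ is not a trigonometric polynomial, $n\to\infty$ as $\sigma\to\infty$. This proves the claim.

3. Fix a large $n$ and $\sigma$ as in \eqref{eq:central}. Let $t_0$ be a point where $|\te_n|$ is maximal. After changing the phase of $\phi_n$, we have $\te_n(t_0)>0$. The function $f=\Re\te_n$ has $Z\ge2|\deg\te_n|$ real zeros per period. It extends holomorphically to $|\Im t|<\sigma$, where it is bounded by $H(\sigma)$.

The map $t\mapsto\tanh(\pi(t-t_0)/(4\sigma))$ sends this strip conformally onto the unit disk. By Jensen's formula, \eqref{eq:max} and \eqref{eq:central},
\[
\sum_{t>t_0,\ f(t)=0}-\log\tanh\frac{\pi(t-t_0)}{4\sigma}\le\log\frac{H(\sigma)}{f(t_0)}\le\log2+C\sigma n .
\]
At least $Z\sigma/(2\sigma_0)$ zeros lie in $(t_0,t_0+2\pi\sigma/\sigma_0]$. Each contributes at least $-\log\tanh(\pi^2/(2\sigma_0))>0$ to the sum. Hence $Z\le Cn$, which proves Theorem \ref{thm:4}.

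\appendix

\section{Proof of Lemma \ref{lem:wkb}}\label{app}

Set $f=W-\kappa$. We study the equation $y''=(\w^2f+g)y$. At points where $f\ne0$, we use the rescaled Cauchy data
\[
X=\big(\w^{1/2}|f|^{1/4}y,\ \w^{-1/2}|f|^{-1/4}y'\big)^\top .
\]
Transfer matrices have determinant $1$ in these coordinates.

1. Let $p<a<m$. Suppose that $a$ is the only zero of $f$ in $[p,m]$, that it is simple, and that $f(p)>0$. Set
\[
\beta=\int_p^a\sqrt f,\qquad\varphi=\w\int_a^m\sqrt{-f}-\frac\pi4 .
\]
We use Olver's turning point theorem \cite[Chapter 11, Theorem 3.1]{Ol}. It provides two solutions on $[p,m]$ that are approximated, together with their derivatives, by $\operatorname{Ai}$ and $\operatorname{Bi}$ in the Langer variable. Relative to the Airy envelopes, the errors are $O(1/\w)$. They depend on $g$ only through a bound for $\int_p^m|g||f|^{-1/2}$.

Inserting the asymptotics of the Airy functions and normalizing, we get, uniformly for $|g|_\infty\le K$,
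\begin{align*}
X_1(p)&=\tfrac12e^{-\w\beta}\big((1,1)^\top+o(1)\big),& X_1(m)&=(\cos\varphi,-\sin\varphi)^\top+o(1),\\
X_2(p)&=e^{\w\beta}\big((1,-1)^\top+o(1)\big),& X_2(m)&=(-\sin\varphi,-\cos\varphi)^\top+o(1).
\end{align*}
Let $v=(1,1)^\top/\sqrt2$. The transfer matrix from $p$ to $m$ is then
\[
T_-=\sqrt2\,e^{\w\beta}\Big((\cos\varphi,-\sin\varphi)^\top v^\top+o(1)\Big).
\]

2. Let $(a,b)$ be a well that contains $m$, with action $S$. Let $p'>b$ be such that $f>0$ on $(b,p']$. Set
\[
\beta'=\int_b^{p'}\sqrt f,\qquad\varphi'=\w\int_m^b\sqrt{-f}-\frac\pi4 .
\]
Step 1 and the reflection $x\mapsto-x$ show that the transfer matrix from $p'$ to $m$ is
\[
e^{\w\beta'}\Big((\cos\varphi',\sin\varphi')^\top(1,-1)+o(1)\Big).
\]
Its inverse is its adjugate, namely
\[
T_+=\sqrt2\,e^{\w\beta'}\Big(v\,(-\sin\varphi',\cos\varphi')+o(1)\Big).
\]
Since $\varphi+\varphi'=\w S-\pi/2$,
\[
T_+T_-=e^{\w(\beta+\beta')}\Big(2\cos(\w S)\,vv^\top+o(1)\Big).
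\]

3. Choose $p_0<p_1<\dots<p_k=p_0+1$ with $f(p_i)>0$ and exactly one well in each $(p_{i-1},p_i)$. The product of the $k$ matrices given by Step 2 is conjugate to the monodromy matrix. The exponents $\beta+\beta'$ add up to $B$, and $vv^\top$ is a projector of rank one. Taking the trace proves Lemma \ref{lem:wkb}.

\end{document}
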